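# Multifractal tubes without separation conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen determined the asymptotic behaviour of the multifractal tube volumes $V^q_{\mu,r}$ of self-similar measures satisfying the Open Set Condition. We prove that for $0\le q\le1$ no separation condition is needed. For every self-similar measure on $\mathbb R^d$, the tube volumes, normalised by their own scaling exponent, converge in the non-arithmetic case and are asymptotically periodic in the arithmetic case. In particular, the Minkowski content of every non-arithmetic self-similar set exists. The range $0\le q\le 1$ is optimal: the statement fails for every other real $q$. Under the Weak Separation Condition it holds for all $q\ge0$, with a positive limit.

## Contents

**Part 1: Statements of Results.** 1. Fractal tubes. 2. Multifractal tubes. 3. Multifractal tube measures.

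**Part 2: Proofs.** 4. Proving that $V_r\le\text{constant}\cdot r^{-\tau(q)}$. 5. Analysis of the case $q=0$. 6. A renewal theorem for inequalities. 7. Analysis of the case $q>0$. 8. Proofs of Theorems 2.1, 2.4 and 3.1. 9. Proof of Theorem 2.3.

# Part 1: Statements of Results

## 1. Fractal tubes

Let $S_1,\dots,S_N$ be contracting similarities of $\mathbb R^d$ with ratios $r_1,\dots,r_N$ and attractor $K$. Let $\mathbb G$ be the closed subgroup of $\mathbb R$ generated by the numbers $\log r_i^{-1}$. The system is *non-arithmetic* if $\mathbb G=\mathbb R$, and *arithmetic* if $\mathbb G=u\mathbb Z$ with $u>0$.

Write $B(K,r)$ for the open $r$-neighbourhood of $K$. The box dimension $D$ of $K$ always exists and equals its Hausdorff dimension [Fa2]. A finer question is whether the Minkowski content
$$\lim_{r\searrow0}r^{D-d}\mathcal L^d(B(K,r))$$
exists. Following Lalley's work on covering numbers [Lal], Gatzouras [Ga] showed that it does for non-arithmetic systems satisfying the Open Set Condition (OSC). Winter [Wi] proved a local version. The recent overview in [FrLi] still lists Gatzouras' theorem as the general result in this direction.

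For overlapping systems much is now known about dimensions; see [Ho, KiKo]. Dimension results, however, determine tube volumes only up to factors $r^{o(1)}$.

## 2. Multifractal tubes

**2.1. Definitions and earlier work.** Fix positive probabilities $p_1,\dots,p_N$, and let $\mu=\sum_ip_i\,\mu\circ S_i^{-1}$ be the self-similar measure. Olsen [Ol2] introduced the multifractal Minkowski volume
$$V^q_{\mu,r}(K)=\frac1{r^d}\int_{B(K,r)}\mu(B(x,r))^q\,dx .$$
For $q\ge0$ the exponent
$$\tau(q)=\lim_{r\searrow0}\frac{\log V^q_{\mu,r}(K)}{-\log r}$$
exists [PeSo], and $\tau(0)=D$. Under the OSC it equals the number $\beta(q)$ given by $\sum_ip_i^qr_i^{\beta(q)}=1$. With overlaps the two may differ.

The main theorem of [Ol2], Theorem 3.3, shows that under the OSC and for $q\ge0$, the quantity $r^{\beta(q)}V^q_{\mu,r}(K)$ converges in the non-arithmetic case and is asymptotically periodic otherwise. Packing moments were treated similarly in [Ol1]. Renewal equations have also been derived for particular overlapping measures with a rigid algebraic structure; see, for example, [LauWa]. We know of no earlier theorem of this type for arbitrary overlaps, even for $q=0$.

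**2.2. Multifractal tubes of arbitrary self-similar measures.** The following is our main result.

**Theorem 2.1.** *Let $\mu$ be any self-similar measure on $\mathbb R^d$, and let $0\le q\le1$.*

1. *The non-arithmetic case: there is $c_q\in[0,\infty)$ such that*
$$r^{\tau(q)}V^q_{\mu,r}(K)\to c_q\qquad\text{as }r\searrow0 .$$
2. *The arithmetic case: there is a continuous function $\pi_q$ with $\pi_q(e^ur)=\pi_q(r)$ such that*
$$r^{\tau(q)}V^q_{\mu,r}(K)-\pi_q(r)\to0\qquad\text{as }r\searrow0 .$$
*The function $\pi_q$ is either identically zero or strictly positive.*

*In both cases the average content $\lim_{r\searrow0}\frac1{-\log r}\int_r^1s^{\tau(q)}V^q_{\mu,s}(K)\frac{ds}s$ exists.*

Taking $q=0$ gives the following.

**Corollary 2.2.** *The Minkowski content of every non-arithmetic self-similar set exists and is finite. So does the average Minkowski content of every self-similar set.*

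As in the definition of measurability in [Ol2], the limit may be zero, and this is unavoidable. Take a planar self-similar set of dimension $1$, generated by homotheties and with disjoint pieces. By the projection theorems of Marstrand and Besicovitch, almost every projection is a self-similar set of dimension $1$ and length $0$, so its Minkowski content is $0$. Unlike [Ol2], we obtain no formula for the limit.

The range of $q$ cannot be enlarged.

**Theorem 2.3.**

1. *For every $q>1$ there is a non-arithmetic self-similar measure on $\mathbb R^2$ with*
$$0<\liminf_{r\searrow0}r^{\tau(q)}V^q_{\mu,r}(K)<\limsup_{r\searrow0}r^{\tau(q)}V^q_{\mu,r}(K)<\infty .$$
2. *For every $q<0$ there is a non-arithmetic self-similar measure on $\mathbb R$, satisfying the Strong Separation Condition, with $V^q_{\mu,r}(K)=\infty$ for all $r>0$.*

Part (2) is elementary. It shows that the assertion for negative $q$ under strong separation in [Ol2, Theorem 3.3] needs a further hypothesis. We do not know whether (1) can occur on the line.

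**2.3. Positivity, and the range $q>1$.** For a word $w=i_1\dots i_n$, let $S_w$, $r_w$, $p_w$ be the corresponding composition and products. Put $\ell_w=\log r_w^{-1}$ and $\hat w=i_1\dots i_{n-1}$, with $\ell_\varnothing=0$. For $t>0$ let
$$\Lambda_t=\{w:\ell_{\hat w}<t\le\ell_w\},\qquad G_t=\{S_w:w\in\Lambda_t\}.$$
Different words may give the same element of $G_t$.

We use the *Weak Separation Condition* (WSC), cf. [LauNg], in the following form: there is $n_0$ such that, for all $t>0$, each ball of radius $e^{-t}$ meets $gK$ for at most $n_0$ maps $g\in G_t$. It is implied by the OSC and allows exact overlaps.

**Theorem 2.4.**

1. *Under the WSC, the conclusions of Theorem 2.1 hold for all $q\ge0$, and $c_q$, respectively $\pi_q$, is positive.*
2. *If $q>1$ and $\tau(q)=\beta(q)$, then either $r^{\tau(q)}V^q_{\mu,r}(K)\to\infty$, or the conclusions of Theorem 2.1 hold with a positive limit.*
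3. *Fix the linear parts of the $S_i$, with all $r_i<\frac12$ and $\sum_ir_i^s=1$ for some $0<s<d$. For almost all translation vectors, $D=s$ and $c_0$, respectively $\pi_0$, is positive.*

**2.4. How is Theorem 2.1 proved?** The proof in [Ol2] uses a renewal equation whose error term, produced by the overlaps, is exponentially small. In general the overlaps may contribute as much as the main term.

For $q=0$ we instead pack $K$ greedily with disjoint copies of itself at many scales. At one of these scales almost nothing is added, and this allows us to compare the upper and lower contents. Exhaustions by disjoint copies appear under the OSC in [Mo].

For $0<q<1$ we construct an auxiliary measure $\nu$ by averaging in the manner of Patterson [Pa]. It is related to the measures with one-sided Gibbs properties of Feng [Fen]. The key observation is that the ratio
$$r^{\tau(q)/q}\,\mu(B(y,r))\big/\nu(B(y,2r))^{1/q}$$
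is bounded and satisfies a renewal *inequality* with place-dependent weights. Its integer powers inherit the inequality, and we show that their averages converge. The tube volume is a multiple of the average of its $q$-th power, so polynomial approximation finishes the proof.

## 3. Multifractal tube measures

Let $\mathcal V^q_{\mu,r}$ be the probability measure on $B(K,r)$ with density proportional to $\mu(B(x,r))^q$. Under the OSC, its convergence was proved in [Wi] for $q=0$ and in [Ol2, Theorem 4.1] for $q\ge0$.

**Theorem 3.1.** *In the setting of Theorem 2.1 or Theorem 2.4(1), suppose that $c_q$, respectively $\pi_q$, is not zero. Then $\mathcal V^q_{\mu,r}$ converges weakly as $r\searrow0$.*

# Part 2: Proofs

## 4. Proving that $V_r\le\text{constant}\cdot r^{-\tau(q)}$

This section collects the estimates used throughout. Fix $q\ge0$, and write $\tau=\tau(q)$, $\ell=\max_i\ell_i$ and $\Omega_d=\mathcal L^d(B(0,1))$.

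For a finite, compactly supported measure $\eta$, write $g\eta=\eta\circ g^{-1}$, $\eta(\varphi)=\int\varphi\,d\eta$ and
$$V_r(\eta)=r^{-d}\int\eta(B(y,r))^q\,dy\qquad(0^0=0).$$
Put $V_r=V_r(\mu)=V^q_{\mu,r}(K)$. If $g$ is a similarity of ratio $r_g$, then $V_r(g\eta)=V_{r/r_g}(\eta)$. We may therefore assume that $\operatorname{diam}K\le1$. Define
$$a_t(y)=e^{t(d-\tau)}\mu(B(y,e^{-t}))^q,\qquad f(t)=\int a_t(y)\,dy=e^{-\tau t}V_{e^{-t}} .$$

Let $\mathcal Q_r$ be the grid of half-open cubes of side $r$. Comparing balls with cubes gives
$$V_r(\eta)\asymp\sum_{Q\in\mathcal Q_r}\eta(Q)^q,\qquad V_r(\eta)\asymp V_{r'}(\eta)\quad\text{if }r\asymp r',\tag{4.1}$$
with constants independent of $\eta$. The next lemma is the argument of Peres and Solomyak [PeSo].

**Lemma 4.1.** *Let $0<\rho\le1$, and let $\eta=\sum_gc_g\,g\mu$ be a finite positive combination, where the similarities $g$ have ratios in $[e^{-\ell}r,r]$. Then, with $C=C(d,q,\ell)$,*
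$$V_{r\rho}(\eta)\ge C^{-1}V_r(\eta)V_\rho\quad(q\le1),\qquad V_{r\rho}(\eta)\le CV_r(\eta)V_\rho\quad(q\ge1).$$
*If each ball of radius $r$ meets $gK$ for at most $n_0$ of the maps, both inequalities hold for all $q\ge0$, with $C$ depending also on $n_0$.*

*Proof.* Fix $x_0\in K$. Group the terms according to the cube $Q\in\mathcal Q_r$ containing $g(x_0)$. This gives $\eta=\sum_Q\eta_Q$, where $\eta_Q$ has mass $m_Q$, say.

A ball of radius $r$ meets boundedly many of the supports, so $V_s(\eta)\asymp\sum_QV_s(\eta_Q)$ for $s\le r$. Moreover $V_r(\eta_Q)\asymp m_Q^q$ and $V_{r\rho}(g\mu)\asymp V_\rho$. Concavity of $x^q$ gives $V_{r\rho}(\eta_Q)\ge C^{-1}m_Q^qV_\rho$ for $q\le1$, and convexity gives $V_{r\rho}(\eta_Q)\le Cm_Q^qV_\rho$ for $q\ge1$. Now sum over $Q$.

Under the last hypothesis, $V_s(\eta)\asymp\sum_gc_g^qV_{s/r}$ for all $s\le r$, which gives both inequalities. $\square$

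Apply the lemma to $\mu=\sum_{w\in\Lambda_t}p_wS_w\mu$ and use Fekete's lemma. It follows that $\tau$ exists and that, on $[0,\infty)$,
$$f\le C\ \text{ if }q\le1,\qquad f\ge C^{-1}\ \text{ if }q\ge1,\qquad f\asymp1\ \text{ under the WSC}.\tag{4.2}$$
By (4.1), $\tau\ge0$ for $q\le1$ and $\tau\le0$ for $q\ge1$.

We also need Kneser's inequality for compact sets $E$:
$$\mathcal L^d(B(E,\lambda r))\le\lambda^d\mathcal L^d(B(E,r))\qquad(\lambda\ge1).\tag{4.3}$$
For finite $E$ it holds because Voronoi cells are convex. The general case follows by exhausting a countable dense subset.

**Lemma 4.2.** *Put $q'=\min(q,1)$ if $q>0$, and $q'=1$ if $q=0$. For $0\le\delta\le1$,*
$$\|a_{t+\delta}-a_t\|_1\le C\delta^{q'}f(t).$$

*Proof.* For $q=0$ use (4.3). Let $q>0$, $r=e^{-t}$ and $r'=e^{-\delta}r$. For $Q\in\mathcal Q_r$, Fubini's theorem gives
$$\int_Q\big(\mu(B(y,r))-\mu(B(y,r'))\big)\,dy\le C\delta r^d\mu(B(Q,r)).$$
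Since $x^q-z^q\le Cx^{q-q'}(x-z)^{q'}$ for $0\le z\le x$, Jensen's inequality yields
$$\int_Q\big(\mu(B(y,r))^q-\mu(B(y,r'))^q\big)\,dy\le C\delta^{q'}r^d\mu(B(Q,r))^q .$$
Sum over $Q$ and use (4.1). The change in the factor $e^{t(d-\tau)}$ contributes $O(\delta f(t))$. $\square$

In particular, $f$ is uniformly continuous on $[0,\infty)$ whenever it is bounded there. Finally, we record a standard fact; see [Fel, V.4a].

**(D)** If a finite set of positive numbers generates a dense subgroup of $\mathbb G$, and $H$ is the semigroup it generates, then $\operatorname{dist}(s,H)\to0$ as $s\to\infty$ in $\mathbb G$.

## 5. Analysis of the case $q=0$

In this section $q=0$, so $\tau=D$, and $K$ is not a single point.

**Proposition 5.1.** *The function $f(t)$ converges as $t\to\infty$ in $\mathbb G$.*

*Proof.* Let $M_-\le M_+<\infty$ be the lower and upper limits along $\mathbb G$. We may assume that $M_+>0$.

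Call a set $W$ of non-empty words a *packing* if the sets $S_wK$, $w\in W$, are pairwise disjoint. Write $\|W\|=\sum_{w\in W}r_w^D$. A finite packing generates a strongly separated self-similar subset of $K$, whose similarity dimension is therefore at most $D$. Hence $\|W\|\le1$ for every packing.

For a finite packing $W$ and all large $t$, the $e^{-t}$-neighbourhoods of the sets $S_wK$ are disjoint, so
$$f(t)\ge\sum_{w\in W}r_w^Df(t-\ell_w).\tag{5.1}$$

For an opposite inequality, let $t,L>0$. Choose a maximal $W'\subseteq\Lambda_{t+L}\setminus W$ such that $W\cup W'$ is a packing. We call $W'$ a *completion of $W$ at time $t$*. By maximality, every point of $K$ lies within $e^{-t-L}$ of $\bigcup_{w\in W\cup W'}S_wK$. Thus (4.3) gives
$$f(t)\le A_L\Big(\sum_{w\in W}r_w^Df(t-\ell_w)+C_L\|W'\|\Big),\tag{5.2}$$
where $A_L=(1+e^{-L})^d$ and $C_L=\max_{[-L-\ell,-L]}f$.

*Claim 1. Every finite packing is contained in finite packings $W$ with $\|W\|$ arbitrarily close to $1$.*

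Fix $L$ and let $W_0$ be the given packing. Given $W_{j-1}$, choose a large $t_j\in\mathbb G$ with $f(t_j)\ge M_+-1/j$ and $f(t_j-\ell_w)\le M_++1/j$ for all $w\in W_{j-1}$. Let $W_j=W_{j-1}\cup W_j'$, where $W'_j$ is a completion at time $t_j$.

Since $\sum_j\|W_j'\|\le1$, inequality (5.2) gives $M_+\le A_LM_+\lim_j\|W_j\|$. As $A_L\to1$ when $L\to\infty$, the claim follows.

*Claim 2. Let $M\in\{M_-,M_+\}$ and $\varepsilon>0$. There are arbitrarily long intervals $I\subseteq(0,\infty)$ with $|f-M|<\varepsilon$ on $I\cap\mathbb G$.*

Choose words $a,b$ with $S_aK\cap S_bK=\varnothing$, and put $v_j=a^jba^{N-j}$ for $0\le j\le N$. These words form a packing and have equal ratios. Hence $W_*=\{v_0,v_11,\dots,v_NN\}$ is a packing, and the numbers $\ell_v$, $v\in W_*$, generate a dense subgroup of $\mathbb G$.

Suppose that $t_n\to\infty$ in $\mathbb G$ and $f(t_n)\to M$. Let $v\in W_*$, and let $W\supseteq W_*$ be a finite packing. If $M=M_-$, then (5.1) gives
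$$M\ge r_v^D\limsup_nf(t_n-\ell_v)+(\|W\|-r_v^D)M .$$
If $M=M_+$, then (5.2) and $\|W'\|\le1-\|W\|$ give
$$M\le A_L\Big(r_v^D\liminf_nf(t_n-\ell_v)+(1-r_v^D)M+C_L(1-\|W\|)\Big).$$
Let $\|W\|\to1$, and then $L\to\infty$. In both cases $f(t_n-\ell_v)\to M$.

By induction, $f(t_n-s)\to M$ for every $s$ in the semigroup generated by the $\ell_v$. The claim now follows from (D) and uniform continuity.

*Conclusion.* Fix $\varepsilon,L>0$ and $n\in\mathbb N$. By Claim 2 for $M_-$, we can successively choose $0=s_1<\dots<s_n$ in $\mathbb G$ such that
$$f\le M_-+\varepsilon\quad\text{on }\ \mathbb G\cap[s_j-s_i-L-\ell,\ s_j-s_i-L]\quad\text{whenever }i<j.$$
By Claim 2 for $M_+$, there is a positive $t\in\mathbb G$ with $f(t+s_j)\ge M_+-\varepsilon$ for all $j$.

Start with the empty packing and add completions $W_1',\dots,W_n'$ at the times $t+s_1,\dots,t+s_n$. For some $j$ we have $\|W_j'\|\le1/n$. If $w\in W_i'$ with $i<j$, then $f(t+s_j-\ell_w)\le M_-+\varepsilon$. Hence (5.2) at time $t+s_j$ gives
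$$M_+-\varepsilon\le A_L(M_-+\varepsilon+C_L/n).$$
Let $n\to\infty$, and then $L\to\infty$ and $\varepsilon\to0$. $\square$

## 6. A renewal theorem for inequalities

Here we prove the convergence result that replaces the classical renewal theorem.

Let $\nu$ be a probability measure on $K$. Let $\theta_i:K\to[0,1]$ be Borel functions such that $\theta_i\nu$ and $S_i\nu$ have the same null sets. Define operators on $L^\infty(\nu)$ by
$$P_i\varphi=\theta_i\cdot(\varphi\circ S_i^{-1}),\qquad P_w=P_{i_1}\cdots P_{i_n},$$
and put $\theta_w=P_w1$. Define $P_w^*$ on $L^1(\nu)$ by $\nu(h\,P_w\varphi)=\nu(\varphi\,P_w^*h)$. Then $P_w^*h=(P_w^*1)\cdot(h\circ S_w)$, and $P_w^*1>0$ almost everywhere.

**Proposition 6.1.** *Assume that $\sum_i\theta_i\le1$. Let $\Psi_t:K\to[0,1]$, for positive $t\in\mathbb G$, be Borel functions, and let $c,\gamma>0$. Suppose that the following hold for every continuous $\chi:K\to[0,1]$.*

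*(i) The map $t\mapsto\Psi_t\in L^1(\nu)$ is uniformly continuous.*

*(ii) For each $s>0$,*
$$\nu(\chi\Psi_t)\le\sum_{w\in\Lambda_s}\nu(\chi\,P_w\Psi_{t-\ell_w})+o(1)\qquad(t\to\infty).$$
*For $\chi=1$ this holds without the error term whenever $t>s+\ell$.*

*(iii) Uniformly over all Borel functions $\varphi_w:K\to[0,1]$,*
$$\sum_{w\in\Lambda_t}\nu(\chi\,P_w\varphi_w)\ge c\,\min_{w\in\Lambda_t}\nu(\varphi_w)^\gamma\;\nu(\chi\Psi_t)-o(1)\qquad(t\to\infty).$$

*Then $\Psi_t$ converges weakly in $L^2(\nu)$ to a constant as $t\to\infty$ in $\mathbb G$.*

*Proof.* We begin with a maximum principle, as in the proof of the renewal theorem of Erdős, Feller and Pollard [ErFePo]. Write $F(t)=\nu(\Psi_t)$.

If no word in a set $A$ is a prefix of another, then $\sum_{w\in A}\theta_w\le1$. In particular, approximation in $L^1(\nu)$ extends (iii) to Borel functions $\chi:K\to[0,1]$.

By (i) and weak compactness, every sequence tending to infinity in $\mathbb G$ has a subsequence $(t_n)$ such that $\Psi_{t_n+s}\to v_s$ weakly, locally uniformly in $s\in\mathbb G$. Call $(v_s)_{s\in\mathbb G}$ a *limit family*. Limit families are continuous in $L^1(\nu)$, and their translates are again limit families.

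Let $\kappa$ be the supremum of $\|v_0\|_\infty$ over all limit families, and put $z_s=\kappa-v_s\ge0$. We will show that every limit family has $z_s=0$ for all $s$, which proves the proposition. We may assume that $\kappa>0$.

By (ii),
$$z_s\ge\sum_{w\in\Lambda_t}P_wz_{s-\ell_w}\quad\text{a.e., for all }t>0.\tag{6.1}$$
Taking $t$ small, so that $\Lambda_t=\{1,\dots,N\}$, we see that
$$z_s=0\ \Longrightarrow\ z_{s-\ell_i}=0\ \text{ for all }i.\tag{6.2}$$

*Claim 1. There are intervals $I_m=[s_m,s_m+m]$, with $s_m\to\infty$ in $\mathbb G$, such that $F\ge\kappa-1/m$ on $I_m\cap\mathbb G$.*

Let $M=\limsup F$. Then $M\le\kappa$, and $\nu(z_s)\ge\kappa-M$ for all limit families and all $s$.

Given $0<\varepsilon<\kappa$, choose a limit family, arising from a sequence $(t_n)$, for which $E=\{v_0>\kappa-\varepsilon\}$ has positive measure. Apply (6.1) and (iii) with $t=t_n$, $\chi=1_E$ and $\varphi_w=z_{-\ell_w}$. Letting $n\to\infty$ gives
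$$\varepsilon\nu(E)\ge\nu(1_Ez_0)\ge c(\kappa-M)^\gamma\nu(1_Ev_0)\ge c(\kappa-M)^\gamma(\kappa-\varepsilon)\nu(E).$$
Since $\varepsilon$ is arbitrary, $M=\kappa$.

Hence some limit family has $z_0=0$. By (6.2) and (D), this family satisfies $\nu(z_s)\to0$ as $s\to-\infty$. The claim follows.

*Claim 2. There is $h\in L^1(\nu)$ with $h>0$ a.e. and $\sum_iP_i^*h=h$.*

Put $P^*=\sum_iP_i^*$ and
$$h_m=\frac1m\sum_{w:\ \ell_w\in I_m}P_w^*1 .$$
Among words whose values $\ell_w$ differ by less than $\min_i\ell_i$, none is a prefix of another. Hence $\|h_m\|_1\le C$.

Since $P^*P_w^*1=\sum_iP_{wi}^*1$, only words with $\ell_w$ within $\ell$ of an endpoint of $I_m$ contribute to $P^*h_m-h_m$. Thus $\|P^*h_m-h_m\|_1\le C/m$.

The sets $\Lambda_{s_m+j\ell}$, $0\le j<\lfloor m/\ell\rfloor$, are disjoint. Applying (iii) to each of them gives a constant $c'>0$ with
$$\liminf_m\nu(1_Eh_m)\ge c'\nu(E)^\gamma\quad\text{for every Borel set }E.\tag{6.3}$$

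Komlós' theorem [Ko] states that every bounded sequence in $L^1$ has a subsequence whose Cesàro means converge a.e. to an integrable function. Let $h$ be such a limit for $(h_m)$. The operator $P^*$ preserves a.e. convergence, because $S_i\nu\ll\nu$. Hence $P^*h=h$. If $h$ vanished on a set of positive measure, Egorov's theorem would contradict (6.3).

*Claim 3. For every $\varepsilon>0$ there is $\delta>0$ such that, if $0\le\varphi\le1$ and $\nu(\varphi)<\delta$, then*
$$\sum_{w:\ t\le\ell_w\le t+2\ell}\nu(P_w\varphi)<\varepsilon\quad\text{for all }t>0 .$$

Split these words into boundedly many classes $A$, in each of which no word is a prefix or a suffix of another. Then $\sum_AP_w1\le1$. Also $\sum_iP_{iw}^*h=P_w^*h$, so extending the words on the left to a common length shows that $\sum_AP_w^*h\le h$. Therefore, for every $\zeta>0$,
$$\sum_{w\in A}\nu(P_w\varphi)\le\nu\{h<\zeta\}+\zeta^{-1}\nu(h\varphi).$$
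Choose first $\zeta$ and then $\delta$ small.

*Conclusion.* Suppose that some limit family has $\nu(z_s)>0$ for some $s$. By continuity, (6.2) and (D), the same holds for all large $s\in\mathbb G$. After a translation, we may assume that
$$\nu(z_s)\ge\zeta>0\quad\text{for all }s\in J=\mathbb G\cap(-\ell,0].$$
Let $(t_n)$, with $t_n>\ell$, give rise to this family, and let $\sigma$ be normalised Haar measure on $J$.

Fix $\varepsilon>0$ and take $\delta$ from Claim 3. We have $\Psi_{t_n+s}\to v_s$ weakly in $L^2(\sigma\times\nu)$. By Mazur's lemma, there is a finite convex combination for which
$$\varphi_s=\Big|\sum_n\alpha_n\Psi_{t_n+s}-v_s\Big|,\qquad\varphi=\int_J\varphi_s\,d\sigma(s)$$
satisfy $\nu(\varphi)<\delta$.

For positive $t\in\mathbb G$ and $w\in\Lambda_t$ we have $t-\ell_w\in J$. The exact form of (ii), followed by (iii), gives
$$\begin{aligned}\sum_n\alpha_nF(t+t_n)&\le\kappa-\sum_{w\in\Lambda_t}\nu(P_wz_{t-\ell_w})+\sum_{w\in\Lambda_t}\nu(P_w\varphi_{t-\ell_w})\\&\le\kappa-c\zeta^\gamma F(t)+o(1)+\sum_{w\in\Lambda_t}\nu(P_w\varphi_{t-\ell_w}).\end{aligned}$$
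Average over $t\in s_m+\ell+J$. The average of the last sum is at most $\sum_{s_m\le\ell_w\le s_m+2\ell}\nu(P_w\varphi)<\varepsilon$. Letting $m\to\infty$ and using Claim 1, we obtain
$$\kappa\le\kappa-c\zeta^\gamma\kappa+\varepsilon .$$
This is false for small $\varepsilon$. $\square$

## 7. Analysis of the case $q>0$

We now apply Proposition 6.1 to the tube volumes in two cases:

- **(A)** $0<q<1$, and $f(t)$ does not tend to $0$;
- **(B)** $q>1$, and the WSC holds.

In both cases $f$ is bounded on $[0,\infty)$ and $\int_0^\infty f=\infty$, by (4.2) and Lemma 4.2. For $g\in G_t$, let $p_g$ be the sum of the $p_w$ over the words $w\in\Lambda_t$ with $S_w=g$.

**Lemma 7.1.** *There is a probability measure $\nu$ with support $K$ such that $p_g^qr_g^\tau\,g\nu\le\nu$ for all $t>0$ and $g\in G_t$. Moreover, the functions $\theta_i$ defined by*
$$\theta_i^q\,\nu=p_i^qr_i^\tau\,S_i\nu$$
*satisfy, $\nu$-a.e., $\sum_i\theta_i\le1$ in case (A) and $\sum_i\theta_i\ge1$ in case (B).*

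*Proof.* Put $Z_T=\int_0^Tf$. Choose $T_n\to\infty$ such that the probability densities $Z_{T_n}^{-1}\int_0^{T_n}a_t\,dt$ converge weakly to a measure $\nu$. This measure is carried by $K$.

For bounded continuous $\chi\ge0$, put
$$\|\eta\|_n=\Big(Z_{T_n}^{-1}\int_0^{T_n}\!\!\int\chi(y)\,e^{t(d-\tau)}\eta(B(y,e^{-t}))^q\,dy\,dt\Big)^{1/q}.$$
Since $f$ is bounded and $Z_{T_n}\to\infty$, a fixed shift of the interval $[0,T_n]$ does not affect the limit. A change of variables therefore gives
$$\|g\mu\|_n^q\to r_g^\tau(g\nu)(\chi)$$
for each similarity $g$. Now $\mu\ge p_g\,g\mu$ implies $\nu\ge p_g^qr_g^\tau g\nu$. In particular, $\operatorname{supp}\nu=K$.

In case (A), the reverse Minkowski inequality applied to $\mu=\sum_ip_iS_i\mu$ gives
$$\nu(\chi)^{1/q}\ge\sum_i\nu(\chi\theta_i^q)^{1/q}.$$
In case (B), Minkowski's inequality gives the opposite. Both extend to indicators of balls by monotone limits. Divide by $\nu(\chi)^{1/q}$ and apply the Besicovitch differentiation theorem. $\square$

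Define $P_w$ and $\theta_w$ as in Section 6. By induction,
$$\theta_w^q\,\nu=p_w^qr_w^\tau\,S_w\nu .\tag{7.1}$$

**Lemma 7.2.** *In case (B) we have $\sum_i\theta_i=1$ a.e., and condition (iii) of Proposition 6.1 holds for any functions $\Psi_t$ with values in $[0,1]$.*

*Proof.* For $g\in G_t$, let $\theta_g$ be the sum of the $\theta_w$ over $w\in\Lambda_t$ with $S_w=g$. By (7.1), $\theta_w=(p_w/p_g)\theta_g$ and $\theta_g^q\nu=p_g^qr_g^\tau g\nu\le\nu$. Thus $\theta_g^q\le\theta_g\le1$.

At almost every point, at most $n_0$ of the $\theta_g$ are non-zero, and their sum is at least $1$. Hence $\sum_g\theta_g^q\ge n_0^{1-q}$. It follows that
$$\begin{aligned}\sum_{w\in\Lambda_t}\nu(\chi P_w\varphi_w)&\ge\min_w\nu(\varphi_w)\sum_{g\in G_t}\big(\min_{gK}\chi\big)\,\nu(\theta_g^q)\\&\ge n_0^{1-q}\min_w\nu(\varphi_w)\,\big(\nu(\chi)-o(1)\big),\end{aligned}$$
with no error term when $\chi=1$. This proves (iii).

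Now take $\chi=1$ and $\varphi_w=\varphi=\min(1,\sum_i\theta_i-1)$. The function $Y(t)=\sum_{w\in\Lambda_t}\nu(\theta_w)$ then satisfies $Y(t+\ell)\ge Y(t)+n_0^{1-q}\nu(\varphi)$. Since $Y\le n_0$, we must have $\varphi=0$ a.e. $\square$

**Proposition 7.3.** *In cases (A) and (B), let $\nu$ be any measure with the properties in Lemma 7.1. Then $a_t\mathcal L^d$ converges weakly to a multiple of $\nu$ as $t\to\infty$ in $\mathbb G$.*

*Proof.* Let $t>0$, $r=e^{-t}$ and $B=B(y,2r)$. Put $C_0=e^{\ell\tau/q}$ in case (A) and $C_0=n_0$ in case (B). Define
$$\psi_t(y)=\frac{r^{\tau/q}\,\mu(B(y,r))}{C_0\,\nu(B)^{1/q}},$$
with the value $0$ when the numerator vanishes. Let $k_t$ be the uniform probability density on $B(0,2r)$, and let $b_t=k_t*\nu$. Then
$$a_t=C_1\psi_t^q\,b_t,\qquad C_1=2^d\Omega_dC_0^{q}.\tag{7.2}$$

When $\nu(B)>0$, write $\langle\cdot\rangle_B$ for the $\nu$-average over $B$. In case (A), Jensen's inequality and (7.1) give, for $\varphi\ge0$,
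$$\langle P_w\varphi\rangle_B\ge\langle(P_w\varphi)^q\rangle_B^{1/q}=p_wr_w^{\tau/q}\left(\frac{\nu(1_{S_w^{-1}B}\,\varphi^q)}{\nu(B)}\right)^{1/q}.\tag{7.3}$$
In case (B) the inequality is reversed.

*Step 1: $\psi_t\le1$.* The words $w\in\Lambda_t$ for which $S_wK$ meets $B(y,r)$ satisfy $S_wK\subseteq B$. Their weights $p_w$ sum to at least $\mu(B(y,r))$. In case (A), (7.3) therefore gives, for $0\le\varphi_w\le1$,
$$\sum_{w\in\Lambda_t}\langle P_w\varphi_w\rangle_B\ge\psi_t(y)\,\min_w\nu(\varphi_w)^{1/q}.\tag{7.4}$$
Taking $\varphi_w=1$ shows that $\psi_t\le1$.

In case (B), one of the corresponding maps $g$ has $p_g\ge\mu(B(y,r))/n_0$. Since $\nu(B)\ge p_g^qr_g^\tau\ge p_g^qr^\tau$, again $\psi_t\le1$.

*Step 2: the renewal inequality.* Let $t>s+\ell$. The identity $\mu=\sum_{\Lambda_s}p_wS_w\mu$ can be written as
$$\psi_t(y)=\sum_{w\in\Lambda_s}p_wr_w^{\tau/q}\Big(\frac{\nu(S_w^{-1}B)}{\nu(B)}\Big)^{1/q}\psi_{t-\ell_w}(S_w^{-1}y).$$
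By (7.3) with $\varphi=1$, the coefficients are at most $\langle\theta_w\rangle_B$ in case (A), and at least $\langle\theta_w\rangle_B$ in case (B). These averages sum to at most $1$ in case (A), and to exactly $1$ in case (B).

Fix an integer $n\ge1$. Let $\Theta(x)=x^n$ in case (A) and $\Theta(x)=(1-x)^n$ in case (B). In both cases monotonicity and convexity give
$$\Theta(\psi_t(y))\le\sum_{w\in\Lambda_s}\langle\theta_w\rangle_B\,\Theta\big(\psi_{t-\ell_w}(S_w^{-1}y)\big).\tag{7.5}$$

*Step 3: the functions $\Psi_t=k_t*\Theta(\psi_t)$ satisfy (i)–(iii).* Extend $\chi$ to a uniformly continuous function $\mathbb R^d\to[0,1]$. For Borel functions $\xi,\phi$ with values in $[0,1]$ we have
$$\int\xi(y)\,\langle\phi\rangle_{B(y,2r)}\,b_t(y)\,dy=\nu\big(\phi\cdot(k_t*\xi)\big),$$
$$k_t*(\xi\circ S_w^{-1})=(k_{t-\ell_w}*\xi)\circ S_w^{-1}.$$
Also $k_t*(\chi\xi)=\chi\cdot(k_t*\xi)+o(1)$ uniformly, with equality if $\chi=1$.

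Multiplying (7.5) by $\chi b_t$ and integrating now gives (ii). In case (A), the same operation applied to (7.4) gives (iii) with $\gamma=1/q$, because $\psi_t\ge\Theta(\psi_t)$. In case (B), (iii) is Lemma 7.2.

For (i), note that
$$\|\Psi_t-\Psi_{t'}\|_{L^1(\nu)}\le\|k_t-k_{t'}\|_1+\int|\Theta(\psi_t)-\Theta(\psi_{t'})|\,b_t\,dy .$$
By (7.2),
$$\int|\psi_t^q-\psi_{t'}^q|\,b_t\,dy\le C_1^{-1}\|a_t-a_{t'}\|_1+\|k_t-k_{t'}\|_1 .$$
The function $x\mapsto\Theta(x^{1/q})$ is uniformly continuous on $[0,1]$, and $b_t$ is a probability density. So (i) follows from Lemma 4.2.

*Step 4: polynomial approximation.* By Proposition 6.1, $\Theta(\psi_t)b_t\mathcal L^d$ converges weakly to a multiple of $\nu$ along $\mathbb G$. This also holds for $\Theta=1$, hence for all polynomials, and hence for all continuous $\Theta$ on $[0,1]$. Take $\Theta(x)=x^q$ and use (7.2). $\square$

## 8. Proofs of Theorems 2.1, 2.4 and 3.1

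*Proof of Theorem 2.1 and Theorem 2.4(1).* If $q=1$ or $K$ is a point, then $V_r=\Omega_d$. If $f\to0$, there is nothing to prove. In all other cases, Proposition 5.1 or Proposition 7.3 shows that $f(t)$ converges along $\mathbb G$. This settles the non-arithmetic case.

In the arithmetic case, conjugate the system by $x\mapsto e^{-s}x$, where $s\ge0$. This preserves our hypotheses and replaces $f(t)$ by $e^{-\tau s}f(t-s)$. Hence
$$\pi_q(e^{-t})=\lim_{n\to\infty}f(t+nu)$$
exists for every $t$. By Lemma 4.2, the convergence is uniform for $t\in[0,u]$ and $\pi_q$ is continuous. By (4.1), $\pi_q$ vanishes everywhere if it vanishes somewhere.

The existence of the average content is immediate. Positivity under the WSC follows from (4.2). $\square$

*Proof of Theorem 3.1.* We have $\mathcal V^q_{\mu,e^{-t}}=f(t)^{-1}a_t\mathcal L^d$. If $q=1$ or $K$ is a point, the limit is $\mu$.

In cases (A) and (B), the properties in Lemma 7.1 are preserved by the conjugation above. Proposition 7.3 therefore gives convergence to the same $\nu$ along every coset of $\mathbb G$. Lemma 4.2 then gives convergence as $t\to\infty$.

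Let $q=0$. By Claim 1 in Section 5, there is a possibly infinite packing $W$ with $\|W\|=1$. The set $W^n$ of $n$-fold concatenations is again a packing, with $\|W^n\|=1$. By Theorem 2.1, $f(t-\ell_w)/f(t)\to1$. Hence every weak limit point $\nu$ of the tube measures satisfies $\nu(S_wK)\ge r_w^D$ for all $w$.

For $w\in W^n$ these must be equalities, and they account for all the mass of $\nu$. The diameters of these sets tend to $0$ as $n\to\infty$, so the limit point is unique. $\square$

*Proof of Theorem 2.4(2).* Since $q>1$ and $\tau=\beta(q)$,
$$f(s+t)\ge\sum_{w\in\Lambda_t}p_w^qr_w^{\beta(q)}f(s+t-\ell_w),$$
and the weights sum to $1$. Let $J$ and $\sigma$ be as in Section 6. By the renewal theorem for the overshoot [Fel, Chapter XI], the distribution of $t-\ell_w$ under these weights converges, as $t\to\infty$ in $\mathbb G$, to a probability measure $\sigma'$ on $J$ with $\sigma'\ge c\sigma$ for some $c>0$.

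Let $M_-$ be the lower limit of $f$ along $\mathbb G$. It is positive by (4.2), and we obtain
$$M_-\ge\int f(s+x)\,d\sigma'(x)\quad\text{for all }s\in\mathbb G .$$
If $M_-=\infty$, then $f\to\infty$ by (4.1). Otherwise this inequality and (4.1) show that $f$ is bounded, hence uniformly continuous. As $f\ge M_--o(1)$ along $\mathbb G$, the inequality then forces $f\to M_-$ along $\mathbb G$. We conclude as in the proof of Theorem 2.1. $\square$

*Proof of Theorem 2.4(3).* Take $p_i=r_i^s$. Let the translation vector $a$ range over a cube $U\subseteq\mathbb R^{dN}$, and let $\Pi_a$ be the coding map. We use the transversality estimate of Falconer and Solomyak [Fa1, So]: if all $r_i<\frac12$, and the sequences $\omega\ne\omega'$ have longest common prefix $w$, then
$$\mathcal L^{dN}\{a\in U:|\Pi_a\omega-\Pi_a\omega'|<2r\}\le C\min(1,(r/r_w)^d).$$
The Cauchy–Schwarz inequality gives
$$\Omega_d^2\le V^0_{\mu,r}(K)\,V^2_{\mu,r}(K)\le\Omega_dV^0_{\mu,r}(K)\cdot(\mu\times\mu)\{|x-y|<2r\}.$$
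Since $0<s<d$, it follows that
$$\int_U\frac{da}{V^0_{\mu,r}(K)}\le C\sum_wr_w^{2s}\min(1,(r/r_w)^d)\le C\sum_{k\ge0}e^{-ks}\min(1,(re^k)^d)\le Cr^s .$$
By Fatou's lemma, $\limsup_{r\searrow0}r^sV^0_{\mu,r}(K)>0$ for almost every $a$. As $D\le s$ always holds, we get $D=s$, and Theorem 2.1 completes the proof. $\square$

## 9. Proof of Theorem 2.3

*Proof of (1).* Fix $q>1$. We construct a system in which most of the weight is given to maps with a common fixed point and a common ratio. Their rotations spread out the rest of the measure, so the periodic behaviour at the fixed point dominates.

*Step 1: the rotations.* Put $\gamma=4/(q-1)$ and $\delta_n=\frac14(n+1)^{-\gamma}$, and fix an integer $k>2\gamma+2$. For $x_1,\dots,x_k\in\mathbb R/\mathbb Z$, let $\varpi$ be the distribution of $\sum_j\xi_jx_j$, where the $\xi_j$ are independent and uniform on $\{0,1\}$.

Then $|\hat\varpi(m)|=\prod_j|\cos\pi mx_j|$. Since $\int_0^1|\cos\pi x|^n\,dx\le n^{-1/2}$, the sum
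$$\sum_{n\ge1}\ \sum_{1\le m\le n^\gamma}|\hat\varpi(m)|^n$$
has finite integral over $(x_1,\dots,x_k)$. Fix a point at which it is finite. Testing $\varpi^{*n}$ against the Fejér kernel of order $\lfloor n^\gamma\rfloor$ gives
$$\varpi^{*n}(I)\le C|I|\quad\text{for all }n\ge0\text{ and all arcs }I\text{ with }|I|\ge\delta_n.\tag{9.1}$$

*Step 2: the measure.* Identify $\mathbb R^2$ with $\mathbb C$. Let $\lambda=10^{-6}$, and let $\varepsilon>0$ be small. The system consists of

- the map $T(z)=\frac13+\frac z4$, with probability $\varepsilon$;
- the maps $z\mapsto\lambda e^{2\pi ix}z$, for $x\in\operatorname{supp}\varpi$, with probabilities $(1-\varepsilon)\varpi(\{x\})$.

It is non-arithmetic. We have $K\subseteq\{|z|\le\frac49\}$ and $TK\subseteq\{\frac29\le|z|\le\frac49\}$.

Define $\alpha>0$ by $\lambda^\alpha=1-\varepsilon$, and assume that $\varepsilon$ is so small that $\alpha q\le(q-1)/2$. Put $\Phi(r)=r^{-\alpha q}V_r$. Below, the constants $C$ do not depend on $\varepsilon$.

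Let $\eta_n$ be the average of the rotations of $T\mu$ with respect to $\varpi^{*n}$, and let $\mu_n$ be its image under $z\mapsto\lambda^nz$. Then
$$\mu=\sum_{n\ge0}\varepsilon(1-\varepsilon)^n\mu_n .$$
By (9.1), $\eta_n(B(y,s))\le Cs$ for $s\ge\delta_n$. Hence $V_s(\eta_n)\le Cs^{q-1}$ for these $s$.

For $s<\delta_n$, write $\eta_n$ as a combination of copies of $\mu$ with ratios in $[\lambda\delta_n,\delta_n]$. Lemma 4.1 then gives $V_s(\eta_n)\le C\delta_n^{q-1}V_{s/\delta_n}$. Thus
$$s^{-\alpha q}V_s(\eta_n)\le\begin{cases}Cs^{(q-1)/2}&\text{if }\delta_n\le s\le1,\\ C(n+1)^{-2}\,\Phi(s/\delta_n)&\text{if }s<\delta_n.\end{cases}\tag{9.2}$$

*Step 3: $\Phi\asymp1$.* Let $m\ge1$ and $\lambda^m<r\le\lambda^{m-1}$. Write $\mu=\mu'+\mu''$, where $\mu'$ collects the terms with $n\ge m$. The measure $\mu'$ has mass $\lambda^{m\alpha}$ and is carried by $B(0,r/2)$. Hence
$$\tfrac\pi4\lambda^{m\alpha q}\le V_r(\mu')\le\pi\lambda^{m\alpha q}.\tag{9.3}$$
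The $r$-neighbourhoods of the supports of $\mu_0,\dots,\mu_{m-1}$ are disjoint. With $s_n=r\lambda^{-n}$, (9.2) gives
$$r^{-\alpha q}V_r(\mu'')=\varepsilon^q\sum_{n<m}s_n^{-\alpha q}V_{s_n}(\eta_n)\le C\varepsilon^q\Big(1+\sup_{[4r,1]}\Phi\Big),\tag{9.4}$$
where an empty supremum is $0$. Consequently
$$\Phi(r)\le2^{q-1}\pi+C\varepsilon^q\Big(1+\sup_{[4r,1]}\Phi\Big).$$
For small $\varepsilon$, induction over the intervals $(4^{-j},1]$ shows that $\Phi\le2^q\pi$ on $(0,1]$. By (9.3), $\Phi\ge\frac\pi4(1-\varepsilon)^q$. Hence $\tau(q)=-\alpha q$, and the right side of (9.4) is at most $C\varepsilon^q$.

*Step 4: $\Phi$ oscillates.* For $r=\lambda^{m-2/3}$, the supports of $\mu'$ and $\mu''$ are more than $2r$ apart. By (9.3) and (9.4),
$$\Phi(\lambda^{m-2/3})\le\pi(1-\varepsilon)^{2q/3}+C\varepsilon^q .$$

For $r=\lambda^{m-1/3}=100\lambda^m$, the average of $\mu'(B(y,r))$ over $y\in B(0,r)$ is at least
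$$\int(1-|z|/r)\,d\mu'(z)\ge\lambda^{m\alpha}(1-\varepsilon/100).$$
Jensen's inequality therefore gives
$$\Phi(\lambda^{m-1/3})\ge\pi(1-\varepsilon)^{q/3}(1-\varepsilon/100)^q .$$

Both bounds are independent of $m$. Since $q>1$, the second exceeds the first by $\pi q(\frac13-\frac1{100})\varepsilon+o(\varepsilon)$, which is positive for small $\varepsilon$. $\square$

*Proof of (2).* Let $S_1(x)=x/3$ and $S_2(x)=(x+1)/2$, and choose $p_1$ with $p_1^q>3$. If $3^{-n}<r$ and $-r<x<-r+3^{-n}$, then $x\in B(K,r)$ and $0<\mu(B(x,r))\le p_1^n$. Hence
$$V^q_{\mu,r}(K)\ge r^{-1}(p_1^q/3)^n$$
for all large $n$, and so $V^q_{\mu,r}(K)=\infty$. $\square$
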